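\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand\xb{\bar x}
\newcommand\tn{\tilde\nu}
\newcommand\Ex{{\mathbb E}}
\newcommand\re{{\rm Re}\,}
\newcommand\im{{\rm Im}\,}
\newcommand\cB{{\cal B}}
\newcommand\qh{{\mathsf q}}
\begin{document}
\title{SHARPEST FAMILY OF CONSISTENT HISTORIES IN THE NON-MARKOVIAN
CALDEIRA-LEGGETT MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The influence functional of a thermal oscillator reservoir is decomposed
into path dependent histories at every positive temperature and coupling.
Among all decompositions with unbiased label paths, Gaussian or not,
exactly one has the least label error at every frequency. Its histories
are analyzed without Markovian approximation, for smooth Ohmic reservoirs.
In a quadratic potential every initial state tends to a Gaussian wave
packet, whose width is given by a single frequency integral. In any
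potential of bounded curvature, and for power law cutoffs, the histories
stay localized at all late times, and their mean infidelity to such packets
vanishes as a power of $\hbar$.
\end{abstract}
\maketitle

\section{Introduction}

A mixed quantum state can be read as an ensemble of pure states in many
ways. When the mixing is caused by a reservoir, one may ask whether the
dynamics prefers one ensemble, and whether its members resemble classical
particles. Di\'osi [1] raised both questions for the Caldeira-Leggett
model [2]. He labelled the pure states by a path $\xb$, confined the
Feynman paths to a Gaussian tube around $\xb$, and derived an implicit
equation for the kernel of the tube. Travelling wave packets were obtained
for a free particle at high temperature, with friction and memory
neglected.

Gaussian decompositions have since become known as non-Markovian
stochastic Schr\"odinger equations [3]. They have been classified [4], and
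optimized for particular tasks at a given final time [5]. Under white
noise, the convergence of all initial states to Gaussians is established
for quadratic Hamiltonians [6]. For colored noise, Bassi and Ferialdi [7]
found the propagator of quadratic systems and, for exponential
correlations, the asymptotic width of Gaussian states. They left the
convergence of general initial states as an expectation to be checked.
Beyond quadratic potentials, localization was seen numerically in an
approximate equation [8], while the rigorous approximation by Gaussian
packets in Ref.~[9] starts from a Lindblad equation.

We proceed in three steps. In Sec.~III we show that the kernel equation of
Ref.~[1] has no solution for the reservoir considered there. We correct
the ansatz, solve it, and prove that the result is the unique sharpest
family among all families with unbiased labels. In Sec.~IV we prove, in the
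mean, the convergence expected in Ref.~[7], for general stationary kernels.
We give the width in closed form, together with its exact range over the
stationary Gaussian families. In Sec.~V we prove that the histories remain
close to these packets in anharmonic potentials, with no upper limit on
the time. To our knowledge, this is the first such theorem for a reservoir
with memory.

The word {\it consistent} is used as in Ref.~[1]: the histories carry
probabilities, and their ensemble reproduces the reduced state. The pure
state at time $t$ refers to a reading of the reservoir at that time. In
general it cannot be monitored continuously [10].

\section{Families of histories in coarse grained systems}

Let the particle have the Hamiltonian $H=p^2/2M+V(x)$ and the action $S$,
with
\begin{equation}
V(x)=\tfrac12M\Omega^2x^2+U(x),\qquad |U''|\le\kappa .\tag{2.1}
\end{equation}
Here $\Omega^2$ is any real number, and any counterterm is included in
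$V$. The reservoir enters through the influence functional $F$ of
Appendix~A, where the kernels $\nu,\eta,\eta^r,\eta^s$, $G=\nu+i\eta$ and
the spectral density $I$ are defined. We put $\beta=\hbar/k_BT$ with $T>0$,
and write
$$
fAg=\iint d\tau\,ds\,f(\tau)A(\tau-s)g(s),\qquad
\hat f(\omega)=\int d\tau\,f(\tau)e^{i\omega\tau}.
$$
Paths are extended by zero outside their time interval.

A {\it family of histories} consists of functionals $\Phi_\alpha$ and a
measure $\mu$ such that
\begin{equation}
F[x,x']=\int d\mu(\alpha)\,\Phi_\alpha[x]\,\Phi^*_\alpha[x']\tag{2.2}
\end{equation}
for paths on every finite time interval (cf.\ Refs.~[1,11]). It defines the
history operators and the histories
\begin{equation}
C_\alpha(t)=\int Dx\,e^{iS[x]/\hbar}\,\Phi_\alpha[x],\qquad
\psi_\alpha(t)=\frac{C_\alpha(t)\psi_0}{\|C_\alpha(t)\psi_0\|}.\tag{2.3}
\end{equation}
With the probabilities $\|C_\alpha(t)\psi_0\|^2d\mu$, these states
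reproduce $\rho(t)$ in every potential. The mean over them is denoted by
$\Ex$.

The {\it stationary Gaussian families} [4] are labelled by a centered
complex Gaussian noise $z$, of law $P$:
\begin{gather}
\Phi_z[x]=\exp\Bigl(-\frac i\hbar\int xz\,d\tau-\frac1{2\hbar}\,xKx\Bigr),
\qquad K=\nu+i\eta^s-\Sigma,\tag{2.4}\\
\int dP\,z^*(\tau)z(s)=\hbar G(\tau-s),\qquad
\int dP\,z(\tau)z(s)=\hbar\Sigma(\tau-s).\tag{2.5}
\end{gather}
Gaussian integration verifies Eq.~(2.2). The even kernel $\Sigma$ is free,
except that the noise must exist. This requires
\begin{equation}
|\hat\Sigma(\omega)|\le\bigl[\hat G(\omega)\hat G(-\omega)\bigr]^{1/2}
=\frac{I(\omega)}{\sinh(\beta\omega/2)} .\tag{2.6}
\end{equation}

For these families the path integral (2.3) has a precise operator meaning.
Regard $L^2(P)$ as the Fock space of the noise, with the constant function
$1$ as vacuum. Multiplication by $z(\tau)$ splits into a creation part
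$A^\dagger(\tau)$ and an annihilation part $B(\tau)$, and Eq.~(2.5) gives
\begin{equation}
[A(\tau),A^\dagger(s)]=\hbar G(\tau-s),\qquad
[B(\tau),A^\dagger(s)]=\hbar\Sigma(\tau-s).\tag{2.7}
\end{equation}
The field $Q=A+A^\dagger$ then has the correlation function of the
reservoir force. By Wick's theorem, the time ordered exponential of
$-(i/\hbar)\int xQ\,d\tau$ takes the vacuum into $\Phi_z[x]$ for any
c-number path. Let $W(t)$ be the propagator of $H+xQ(t)$, and put
$\Psi_0=\psi_0\otimes1$, $\Psi_t=W(t)\Psi_0$. We take
\begin{equation}
C_z(t)\psi_0=\Psi_t(z)\tag{2.8}
\end{equation}
as the definition of the path integral. Means over histories thereby
become expectation values in $\Psi_t$.

\section{The sharpest family in the Caldeira-Leggett model}

In Ref.~[1] the whole memory force $2\eta^r\xb$ is taken along the label
path. The positive kernel $\tn$ of the tube must then satisfy
$\nu=\tn+\eta^r\tn^{-1}(\eta^r)^T$. By the Schwarz inequality, this implies
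\begin{equation}
|f\eta^sf|=2|f\eta^rf|\le f\nu f\tag{3.1}
\end{equation}
for every real $f$ on $[0,t]$. Choose $f$ as a smooth bump times
$\cos\omega\tau$, and let $\omega\to\infty$. For the cutoff reservoir of
Ref.~[1] the kernel $\nu$ is smooth, so $f\nu f$ decays faster than any
power of $\omega$. However, $\eta^s$ has the singular part
$\eta'(0)|\tau|$ with $\eta'(0)<0$, so the left side decays only as
$\omega^{-2}$. Hence that equation has no positive solution, for any $t>0$
and any temperature.

The remedy is to split $2\eta^r=\eta+\eta^s$, and to let only the
dissipative part refer to the label:
\begin{equation}
\Phi_{[\xb]}[x]=\exp\Bigl(-\frac1\hbar(x-\xb)\tn(x-\xb)
-\frac i\hbar\,x\eta\xb-\frac i{2\hbar}\,x\eta^sx\Bigr).\tag{3.2}
\end{equation}
Integration over $\xb$ returns $F$ if
$\hat\nu=\hat{\tn}+I^2/4\hat{\tn}$. The larger root is
\begin{equation}
\hat{\tn}(\omega)=\tfrac12I(\omega)\coth(\beta\omega/4),\tag{3.3}
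\end{equation}
which is half the noise kernel at twice the temperature. When the factor
$\exp(-2\xb\tn\xb/\hbar)$ is absorbed into the measure, Eq.~(3.2) becomes
the Gaussian family (2.4) with
\begin{equation}
z=(\eta+2i\tn)\xb,\qquad
\hat\Sigma=-\frac{I}{\sinh(\beta\omega/2)},\qquad K=2\tn+i\eta^s.\tag{3.4}
\end{equation}
By Eq.~(2.6) it exists for every reservoir. We call it the {\it sharpest
family}, for the following reason.

Introduce the scalar product and the functions
$$
(f,g)=\int_0^\infty\frac{I(\omega)\,d\omega}{\pi\hbar}\,f^*g,\qquad
c=\coth\frac{\beta\omega}2,\qquad k=\coth\frac{\beta\omega}4,
$$
so that $c\pm1=(k\pm1)^2/2k$. Call $f$ band limited if $(f,f)<\infty$ and
its support is a compact subset of $(0,\infty)$. Consider any family (2.2)
in which each label $\alpha$ carries a label path. Denote the Fourier
transforms of the path and of the label path by $\xi$ and $\zeta$; only the
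smeared amplitudes $(f,\zeta)$ need exist. Since $F[x,x]=1$, each path
defines a probability distribution $|\Phi_\alpha[x]|^2d\mu$ of labels. We
say that the labels are {\it unbiased with error} $\Delta(\omega)$, a
locally bounded function, if
\begin{equation}
\int d\mu\,|\Phi_\alpha[x]|^2(f,\zeta-\xi)=0,\qquad
\int d\mu\,|\Phi_\alpha[x]|^2|(f,\zeta-\xi)|^2\le(f,\Delta f)\tag{3.5}
\end{equation}
for all paths and all band limited $f$. Thus $\Delta$ bounds the squared
width of the tube, frequency by frequency.

\medskip\noindent{\bf Result 1.} {\it Every family with unbiased labels has
$\Delta(\omega)\ge\tanh(\beta\omega/4)$ almost everywhere on the spectrum
of the reservoir. The sharpest family attains this bound. Any family that
attains it has the form $\Phi_\alpha[x]=\Phi_\alpha[0]\Phi_z[x]$, with $z$
given by Eq.~(3.4) and distributed according to $P$ under
$|\Phi_\alpha[0]|^2d\mu$.}\medskip

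Such a family therefore has the same histories and probabilities as the
sharpest one. At a single frequency, the bound is of the type known from
quantum estimation theory [12], and the problem resembles that of phase
conjugate coherent states [13]. We need all frequencies at once, together
with the case of equality.

Regard $\phi=\exp(ix\eta^sx/2\hbar)\Phi_\alpha[x]$ as a vector in
$L^2(\mu)$. Eqs.~(2.2) and (A.3) give
\begin{equation}
\langle\phi(\xi'),\phi(\xi)\rangle=
\exp\bigl\{-\tfrac12(\xi-\xi',c(\xi-\xi'))+i\,\im(\xi',\xi)\bigr\}.
\tag{3.6}
\end{equation}
Hence $\phi$ depends on $\xi$ only. It extends continuously to all $\xi$
with $(\xi,c\xi)<\infty$, among which the paths are dense, and it is smooth
in every direction. By Eq.~(3.5), the vector $(f,\zeta)\phi(\xi)$ is
locally bounded and therefore weakly continuous in $\xi$. So Eq.~(3.5)
extends to these $\xi$, and its first part may be differentiated.

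For band limited $e$ and a complex parameter $w$, define at $w=0$
$$
\phi_e^+=\bigl[\partial_w-\tfrac12(\xi,e)\bigr]\phi(\xi+we),\qquad
\phi_e^-=\bigl[\partial_{w^*}+\tfrac12(e,\xi)\bigr]\phi(\xi+we),
$$
and put $y=(e,\zeta-\xi)$. Differentiation of Eqs.~(3.6) and (3.5) yields
\begin{equation}
\|\phi_e^\pm\|^2=\tfrac12(e,(c\pm1)e),\qquad
\langle y^*\phi,\phi_e^+\rangle+\langle\phi_e^-,y\phi\rangle=(e,e).\tag{3.7}
\end{equation}
Take any number $k_0>1$. Expanding the squares below, and using Eq.~(3.7)
and $\|y\phi\|^2\le(e,\Delta e)$, we obtain
\begin{multline}
\frac2{k_0+1}\Bigl\|\phi_e^+-\frac{k_0+1}2\,y^*\phi\Bigr\|^2
+\frac2{k_0-1}\Bigl\|\phi_e^--\frac{k_0-1}2\,y\phi\Bigr\|^2\\
\le k_0\Bigl(e,\Bigl[\Delta-\frac1k+\frac{(k-k_0)^2}{k(k_0^2-1)}\Bigr]e\Bigr).
\tag{3.8}
\end{multline}
If $\Delta<1/k$ on a set of positive weight, we can concentrate $e$ on a
narrow part of this set and choose $k_0$ so that the right side is
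negative. This proves the bound.

Assume now that $\Delta=1/k$, and consider the vectors
$$
R_e^+=\phi_e^+-\tfrac12(\zeta-\xi,(k+1)e)\,\phi,\qquad
R_e^-=\phi_e^--\tfrac12((k-1)e,\zeta-\xi)\,\phi ,
$$
which are additive in $e$. Divide a compact interval containing the support
of $e$ into $N$ equal parts, and write $e=\sum_je_j$ accordingly. Apply
Eq.~(3.8) to $e_j$, with $k_0$ a value of $k$ in the $j$th part. There
$k-k_0=O(1/N)$, so Eqs.~(3.8) and (3.5) give
$\|R^\pm_{e_j}\|\le{\rm const}\,\|e_j\|/N$. Summation gives
$\|R_e^\pm\|\le{\rm const}\,\|e\|/\sqrt N$, and hence $R_e^\pm=0$.

Along the real line $\xi=we$, this is the differential equation
$$
\frac{d\phi}{dw}=\bigl[\re(e,k\zeta)+i\,\im(\zeta,e)-w(e,ke)\bigr]\phi .
$$
We integrate it on the sets of labels where $(e,\zeta)$ and $(e,k\zeta)$
are bounded. The result is
\begin{equation}
\phi(e)=\phi(0)\exp\bigl\{\re(e,k\zeta)+i\,\im(\zeta,e)-\tfrac12(e,ke)\bigr\}.
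\tag{3.9}
\end{equation}
The condition $\|\phi(e)\|=1$ now says that $\exp\{2\re(e,k\zeta)\}$ has the
mean $\exp(e,ke)$ under $|\phi(0)|^2d\mu$. So $\zeta$ is a circular Gaussian
of covariance $1/k$. By continuity, Eq.~(3.9) extends to all paths, where it
is the family (3.4). Conversely, the weight $|\phi(\xi)|^2$ of this family
merely shifts the Gaussian $\zeta$ by $\xi$, so that Eq.~(3.5) holds with
$\Delta=1/k$. This completes the proof.

\section{Non-Markovian consistent histories}

In this section the family is any stationary Gaussian one. We write
$K_1=\re K$, for which $\hat K_1\ge0$ by Eq.~(2.6), and we assume that
\begin{equation}
\mbox{$\hat K$ is bounded, and $\inf\hat K_1>0$ on every bounded interval.}
\tag{4.1}
\end{equation}
The sharpest family meets this condition when $I(\omega)/\omega$ is
continuous and positive and $\eta$ is integrable. To begin with, let
$\psi_0$ have finite second moments of $x$ and $p$.

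Put $x(\tau)=W^\dagger(\tau)xW(\tau)$, and likewise for $p$. Any operator
$R$ that is linear in the reservoir fields evolves as
\begin{equation}
W^\dagger(t)RW(t)=R+\frac i\hbar\int_0^tds\,[Q(s),R]\,x(s).\tag{4.2}
\end{equation}
The choice $R=Q(t)$ gives the quantum Langevin equation
\begin{equation}
M\ddot x+V'(x)+2\eta^rx=-Q.\tag{4.3}
\end{equation}
The choice $R=z(\tau)$ gives, by Eq.~(2.7),
$$
z_t(\tau)\equiv W^\dagger(t)z(\tau)W(t)
=z(\tau)+i\int_0^tds\,(G-\Sigma)(s-\tau)\,x(s).
$$
Since $A$ and $B$ annihilate the vacuum, $z(\tau)\Psi_0=Q(\tau)\Psi_0$. We
can thus eliminate $Q$, and for $0\le\tau\le t$ we find
\begin{equation}
\Bigl[M\ddot x(\tau)+V'(x(\tau))-i\int_0^tds\,K(\tau-s)x(s)
+z_t(\tau)\Bigr]\Psi_0=0.\tag{4.4}
\end{equation}

Let $u_t$ solve the boundary value problem
\begin{equation}
M\ddot u_t+M\Omega^2u_t-iKu_t=0\ \ \mbox{on }(0,t),\qquad
u_t(0)=0,\quad u_t(t)=1,\tag{4.5}
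\end{equation}
which for quadratic systems also determines the propagator [7]. Put
$\lambda_t=M\dot u_t(t)$ and $b_t=M\dot u_t(0)$. We multiply Eq.~(4.4) by
$u_t(\tau)$ and integrate twice by parts:
\begin{equation}
\Bigl[p(t)-\lambda_tx(t)+\int_0^t u_tz_t\,d\tau\Bigr]\Psi_0
=-\Bigl[b_tx+\int_0^t u_t(\tau)U'(x(\tau))\,d\tau\Bigr]\Psi_0.\tag{4.6}
\end{equation}
This identity is exact in any potential (2.1).

Its left side measures the distance from a Gaussian. Appendix~B shows that
$u_t$ exists and that $\im\lambda_t>0$. For any complex function $\ell(z)$
of the label, consider the normalized packets
\begin{equation}
g_z(x)\propto\exp\frac i\hbar\bigl(\tfrac12\lambda_tx^2-\ell(z)x\bigr).
\tag{4.7}
\end{equation}
The operator $Y=p-\lambda_tx+\ell$ annihilates $g_z$, and
$[Y,Y^\dagger]=2\hbar\,\im\lambda_t$. So $Y^\dagger Y$ is at least
$2\hbar\,\im\lambda_t$ on the complement of $g_z$. The mean infidelity of
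the histories therefore obeys
\begin{equation}
D_t^2\equiv\Ex\bigl[1-|\langle g_z,\psi_z(t)\rangle|^2\bigr]
\le\frac{\|Y\Psi_t\|^2}{2\hbar\,\im\lambda_t}.\tag{4.8}
\end{equation}
Note that $D_t$ is the norm of a projection of $\Psi_t$. If $\ell$ does not
depend on $\psi_0$, a bound on $\limsup D_t$ extends by density to all
normalized initial states.

For $U=0$ we choose $\ell=\int u_tz\,d\tau$. Then Eq.~(4.6) gives
$\|Y\Psi_t\|=|b_t|\,\|x\psi_0\|$. The limits of $b_t$ and $\lambda_t$ are
derived in Appendix~B, in terms of the function
\begin{equation}
\Lambda(\omega)=M(\omega^2-\Omega^2)+i\hat K(\omega),\qquad
0<\arg\Lambda<\pi .\tag{4.9}
\end{equation}
We arrive at the following statement.

\medskip\noindent{\bf Result 2.} {\it Let $U=0$ and assume Eq.~(4.1). For
every initial state, $D_t\to0$ as $t\to\infty$. The shape parameter
$\lambda_t$ and the position variance of the packets tend to $\lambda$ and
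$\sigma^2$, where}
\begin{equation}
\lambda=\frac M\pi\int_0^\infty d\omega\,\log\frac{\Lambda(\omega)}{M\omega^2},
\qquad
\frac{\hbar}{2\sigma^2}=\frac M\pi\int_0^\infty d\omega\,\arg\Lambda(\omega).
\tag{4.10}
\end{equation}
{\it If $K$ decays exponentially and $\psi_0$ has finite second moments,
the convergence is exponentially fast.}\medskip

Logarithmic integrals of this kind are familiar from Wiener-Hopf
filtering, which has been applied to conditional quantum states in
Ref.~[14]. For $\Omega=0$ and the white kernel $\hat K=4M\gamma/\beta$,
Eq.~(4.10) gives
$\sigma=(\hbar/2)^{3/4}(\gamma k_BT)^{-1/4}M^{-1/2}$, the width of
Ref.~[1]. The thermal form of $G$ played no role in the proof, so the
result also covers the colored noise collapse model, where $\eta=0$ and
$K=2\nu$. For a free particle and an exponential correlation of rate
$\omega_c$, we can write
$\Lambda=M(\omega^2+\upsilon_1^2)(\omega^2+\upsilon_2^2)/(\omega^2+\omega_c^2)$
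with $\re\upsilon_j>0$. Then $\lambda=M(\upsilon_1+\upsilon_2-\omega_c)$,
which is the expression found in Ref.~[7] for Gaussian initial states.

Let us return to a thermal reservoir, with $I(\omega)/\omega$ continuous
and positive and $\eta$ integrable. Let $\varphi(\omega)\in(0,\pi)$ be the
phase of the inverse response function,
$$
M(\omega^2-\Omega^2)-\hat\eta^s(\omega)+iI(\omega)
=I(\omega)\,(\cot\varphi+i),\qquad\omega>0 .
$$
The sharpest family has $\Lambda=I(\cot\varphi+ik)$, and so its width is
\begin{equation}
\frac{\hbar}{2M\sigma^2}=\frac1\pi\int_0^\infty d\omega\,
{\rm arccot}\Bigl(\tanh\frac{\beta\omega}4\,\cot\varphi\Bigr).\tag{4.11}
\end{equation}
For a general family, Eq.~(2.6) lets $\Lambda/I$ range over the disc of
center $\cot\varphi+ic$ and radius $\sqrt{c^2-1}$. The ray at angle
$\theta$ touches this disc when
$c\cos\theta-\cot\varphi\sin\theta=\mp\sqrt{c^2-1}$. The solutions are
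$\tan(\theta/2)=k^{\pm1}\tan(\varphi/2)$. Consequently
\begin{equation}
\frac2\pi\int_0^\infty\! d\omega\,\arctan\frac{\tan(\varphi/2)}{k}
\;\le\;\frac{\hbar}{2M\sigma^2}\;\le\;
\frac2\pi\int_0^\infty\! d\omega\,\arctan\bigl(k\tan(\varphi/2)\bigr).
\tag{4.12}
\end{equation}
Neither bound can be improved. Indeed, let $\Sigma_\pm$ put $\Lambda$ at
the points of contact. The kernels $(1-\epsilon)\Sigma_\pm$ satisfy
Eq.~(4.1), and they approach the bounds as $\epsilon\to0$ by dominated
convergence. The family with the narrowest tube thus need not have the
narrowest packets. The optimum for packets depends on the potential,
whereas the sharpest family does not.

\section{Consistent histories in anharmonic potentials}

We now allow any $U$ in Eq.~(2.1), and work with the sharpest family, for
which $K_1=2\tn$. Let the reservoir be Ohmic with a power law cutoff:
\begin{equation}
I=M\omega\gamma(\omega),\quad
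\gamma\asymp(1+\omega^2)^{-m/2},\quad
|\gamma'|\le{\rm const}\cdot\gamma,\quad
\int(1+|\tau|)|\eta|\,d\tau<\infty,\tag{5.1}
\end{equation}
with $m>2$. The sign $\asymp$ means that the ratio lies between positive
constants. An example is $\gamma(\omega)=\gamma(0)/(1+\omega^2/\omega_c^2)^2$,
with $m=4$.

The anharmonic force in Eq.~(4.6) is not small. However, any part of it
that is a function of the label can be moved into $\ell$. Our task is
therefore to estimate $x(\tau)$ from the label.

For real, smooth $h$ of compact support, the smeared label path is
$\xb[h]=\int(K_1^{-1}h)\,\im z\,d\tau$. Eqs.~(2.5) and (2.7) give
\begin{equation}
\|\xb[h]\Psi_0\|^2=\frac\hbar2\,hK_1^{-1}h,\qquad
[Q(s),\xb[h]]=-i\hbar\,h(s),\tag{5.2}
\end{equation}
and the norm is finite by Eq.~(5.1). From Eq.~(4.2) it follows that
\begin{equation}
W^\dagger(t)\,\xb[h]\,W(t)=\xb[h]+\int_0^tds\,h(s)x(s).\tag{5.3}
\end{equation}
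If $h$ vanishes after the time $\tau$, then $\xb[h]$ commutes with the
Hamiltonian at all later times. The past of the label path is thus a
permanent record of the coordinate, as with the correlated detectors of
Ref.~[10].

We process this record by a variant of the high gain observer of control
theory [15]. Fix a smooth real function $\varrho$ on $[0,\infty)$ such that
$\varrho(s)=s$ near $0$, the support of $\varrho$ lies in $[0,1)$, and
$\int s^j\varrho\,ds=0$ for the integers $0\le j\le m/2$. Put
$$
r(s)=\frac\delta M\,\varrho(s/\delta),\qquad h(s)=-Mr''(s)
$$
for $s>0$, and $r=h=0$ otherwise. Then $h$ is smooth and supported in
$(0,\delta)$. We choose the time $\delta$ so short that
\begin{equation}
\kappa_1\|r\|_1\le\tfrac12,\qquad
\kappa_1\equiv M|\Omega^2|+\kappa+2\int_0^\infty|\eta|\,d\tau .\tag{5.4}
\end{equation}
This is always possible, since $\|r\|_1\propto\delta^2$. For $t>\delta$,
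two partial integrations give
\begin{equation}
x(t)=\int ds\,h(s)x(t-s)+\int ds\,r(s)M\ddot x(t-s).\tag{5.5}
\end{equation}
Accordingly, we define the estimate by $q(t)=0$ for $t\le\delta$, and
afterwards by
\begin{equation}
q(t)=\xb[h(t-\cdot)]-\int ds\,r(s)\bigl\{V'(q)+2\eta^rq\bigr\}(t-s).
\tag{5.6}
\end{equation}
This Volterra equation has a Lipschitz nonlinearity. Its unique solution
$q(t)$ is a function of the label path up to the time $t$.

Let $\qh(\tau)=W^\dagger(\tau)q(\tau)W(\tau)$. This operator commutes with
$x(\tau)$. By the permanence of the record, it also equals
$W^\dagger(t)q(\tau)W(t)$ for every $t\ge\tau$. Subtracting Eq.~(5.6) from
Eq.~(5.5), and using Eqs.~(4.3) and (5.3), we get
\begin{multline}
x(t)-\qh(t)=-\xb[h(t-\cdot)]-\int ds\,r(s)Q(t-s)\\
-\int ds\,r(s)\bigl\{V'(x)-V'(\qh)+2\eta^r(x-\qh)\bigr\}(t-s).\tag{5.7}
\end{multline}
Introduce the distance
$$
d(t)=\|(x(t)-\qh(t))\Psi_0\|
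=\bigl[\Ex\,\langle(x-q(t))^2\rangle\bigr]^{1/2},
$$
which is locally bounded by Gronwall's lemma. Because $x(\tau)$ and
$\qh(\tau)$ commute, the Lipschitz bound on $V'$ applies to them as it does
to numbers. For $t>\delta$, Eq.~(5.7) therefore implies
\begin{equation}
d(t)\le d_0+\int_0^tds\,n(s)\,d(t-s),\qquad
d_0=\Bigl(\frac\hbar2\,hK_1^{-1}h\Bigr)^{1/2}+(\hbar\,r\nu r)^{1/2},
\tag{5.8}
\end{equation}
with a kernel $n\ge0$ whose integral is at most $\kappa_1\|r\|_1\le1/2$.
Hence $d$ is bounded, and $\limsup d\le d_0+\frac12\limsup d$. That is,
$\limsup d\le2d_0$.

We now choose in Eq.~(4.7)
\begin{equation}
\ell=\int_0^td\tau\,u_t(\tau)\bigl[z(\tau)+U'(q(\tau))\bigr].\tag{5.9}
\end{equation}
In the identity (4.6), only the difference $U'(x(\tau))-U'(\qh(\tau))$
remains, so that
\begin{equation}
\|Y\Psi_t\|\le|b_t|\,\|x\psi_0\|+\kappa\int_0^td\tau\,|u_t(\tau)|\,d(\tau).
\tag{5.10}
\end{equation}
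By Appendix~B, $b_t\to0$, and $u_t(t-s)$ converges in $L^1(ds)$ to a
function $u(s)$. Inserting Eq.~(5.10) into Eq.~(4.8), and taking the small
$\hbar$ estimates (B.8) and (B.9), we obtain our main result.

\medskip\noindent{\bf Result 3.} {\it Assume Eqs.~(2.1) and (5.1), with any
$T>0$ and any strength of the coupling and of the anharmonicity. For every
initial state, the histories of the sharpest family satisfy}
\begin{equation}
\limsup_{t\to\infty}D_t\le\frac{2\kappa\,d_0\,\sigma\,\|u\|_1}{\hbar},
\tag{5.11}
\end{equation}
{\it where $\sigma$ is the width (4.11). If the initial state has finite
second moments, then $\limsup d(t)\le2d_0$. As $\hbar\to0$ with all other
parameters fixed, the choice $\delta\propto\hbar^{1/(m+2)}$ gives}
\begin{equation}
\limsup_{t\to\infty}d(t)^2=O\bigl(\hbar^{(m+3)/(m+2)}\bigr),\qquad
\limsup_{t\to\infty}D_t^2=O\bigl(\hbar^{3/(m+2)}\bigr).\tag{5.12}
\end{equation}

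The limit $t\to\infty$ is taken first, so the statement is not restricted
by an Ehrenfest time. The packets depend on the label only, and the bounds
do not depend on the initial state. For $m=4$, the mean position variance
of a history is $O(\hbar^{7/6})$ and the mean infidelity is
$O(\hbar^{1/2})$. The proof also applies to several coordinates, each
coupled to its own copy of the reservoir, and hence to chaotic systems.
Then $\kappa$ bounds the Hessian of $U$, and $d_0^2$ is multiplied by the
number of coordinates.

The packets follow the classical equation of motion in the following
sense. For a smooth real $f$ of compact support, form the random variable
$$
{\cal R}[f]=\int d\tau\,\bigl\{M\ddot f\,q+f\,(V'(q)+2\eta^rq)\bigr\}.
$$
When $f$ is shifted to late times, Eq.~(4.3) shows that the Heisenberg
operator of ${\cal R}[f]$, applied to $\Psi_0$, differs from
$-\int fQ\,d\tau\,\Psi_0$ by at most
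$2d_0(M\|\ddot f\|_1+\kappa_1\|f\|_1)+o(1)$ in norm. As $\hbar\to0$, the
residual force on the path $q$ therefore has zero mean and the classical
thermal spectrum $2Mk_BT\gamma(\omega)$.

\section{Summary}

The Caldeira-Leggett reservoir has exactly one family of histories whose
unbiased label path is sharpest at all frequencies. Its tube is governed by
the noise kernel at twice the temperature. In quadratic potentials its
histories become Gaussian packets of the width (4.11). In potentials of
bounded curvature they remain near these packets indefinitely, with an
error that vanishes in the classical limit.

Our convergence statements are in the mean over histories; almost sure
convergence has not been proved. Results 2 and 3 do not cover zero
temperature or an abrupt frequency cutoff, and we do not claim that the
exponent of the infidelity in Eq.~(5.12) is optimal.

\section*{A. Kernels of the Caldeira-Leggett model [2]}

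The particle is coupled by the term $xQ$ to a force $Q$, linear in the
coordinates of an oscillator reservoir. Initially the reservoir is thermal
and uncorrelated with the particle. Its correlation function is
\begin{equation}
\frac1\hbar\langle Q(\tau)Q(0)\rangle=G(\tau)=\nu(\tau)+i\eta(\tau)
=\int_0^\infty\frac{d\omega}\pi\,I(\omega)
\Bigl[\coth\frac{\beta\omega}2\cos\omega\tau-i\sin\omega\tau\Bigr].\tag{A.1}
\end{equation}
We assume $\nu(0)<\infty$. Ref.~[1] takes $I=M\gamma\omega$ below a cutoff,
and $I=0$ above it. With $I$ continued as an odd function, we have
$\hat\nu=I\coth(\beta\omega/2)$ and $\hat\eta=-iI$. The symmetrized and the
retarded dissipation kernels are
\begin{equation}
\eta^s(\tau)=\eta(|\tau|),\qquad\eta^r=\tfrac12(\eta+\eta^s).\tag{A.2}
\end{equation}
The reduced evolution is the double path integral of
$e^{i(S[x]-S[x'])/\hbar}F[x,x']$, where
\begin{equation}
F[x,x']=\exp\frac1\hbar\Bigl\{-\frac12(x-x')\nu(x-x')+i\,x'\eta x
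-\frac i2\,x\eta^sx+\frac i2\,x'\eta^sx'\Bigr\}.\tag{A.3}
\end{equation}

\section*{B. The boundary value problem}

{\it Existence and convergence.} We now regard $u_t$ as a function of the
age $s=t-\tau$, extended by zero outside $[0,t]$. On the Sobolev space
$H^1(0,\infty)$, consider the bounded symmetric bilinear form
\begin{equation}
\cB(u,v)=M\int_0^\infty ds\,(u'v'-\Omega^2uv)+i\,uKv .\tag{B.1}
\end{equation}
If $v(0)=0$, then $\cB(v,v^*)=\int\Lambda|\hat v|^2d\omega/2\pi$. By
Eq.~(4.1), there are $\epsilon,\epsilon'>0$ with
$\im\Lambda+\epsilon\,\re\Lambda\ge\epsilon'(1+\omega^2)$. Hence
\begin{equation}
(\im+\epsilon\,\re)\,\cB(v,v^*)\ge\epsilon'\|v\|_{H^1}^2
\qquad\mbox{if }v(0)=0.\tag{B.2}
\end{equation}
Eq.~(4.5) asks that $u_t(0)=1$, $u_t(t)=0$, and $\cB(u_t,v)=0$ for all
$v\in H_0^1(0,t)$. The Lax-Milgram theorem gives a unique solution for each
$t$, including a solution $u$ for $t=\infty$. By C\'ea's lemma, $u_t\to u$
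in $H^1$. Partial integration gives
\begin{equation}
\lambda_t=\cB(u_t,u_t)=\cB(u_t,u_t^*),\qquad
\im\lambda_t=\int\hat K_1|\hat u_t|^2\,\frac{d\omega}{2\pi}>0.\tag{B.3}
\end{equation}
Thus $\lambda_t\to\lambda=\cB(u,u)$, and $\im\lambda>0$ as well. Testing
Eq.~(4.5) with a linear function on $(t-1,t)$ gives
\begin{equation}
|b_t|\le{\rm const}\,\bigl(\|u_t\|_{H^1(t-1,t)}+\|Ku_t\|_{L^2(t-1,t)}\bigr).
\tag{B.4}
\end{equation}
This tends to zero, since $u_t\to u$ in $H^1$ and $Ku_t\to Ku$ in $L^2$.

Suppose that $K$ decays exponentially. Fix $v_0\in H^1$ supported in
$[0,1]$ with $v_0(0)=1$, and put $w=e^{as}(u_t-v_0)$ for $t>1$. Then
$\cB(e^{-as}w,e^{as}w^*)=-\cB(v_0,e^{as}w^*)$. For small $a>0$, the left
side is $\cB(w,w^*)+O(a)\|w\|_{H^1}^2$ and the right side is
$O(\|w\|_{H^1})$. By Eq.~(B.2), $e^{as}u_t$ is bounded in $H^1$ uniformly in
$t$, and so is $e^{as}u$. Eq.~(B.4) and C\'ea's lemma then show that $b_t$
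and $\lambda_t-\lambda$ are $O(e^{-at})$.

\medskip
{\it The formula for $\lambda$.} We first show that
\begin{equation}
\Lambda(\omega)\,\hat u(\omega)\,\hat u(-\omega)=M.\tag{B.5}
\end{equation}
The distribution with the Fourier transform $\Lambda\hat u$ vanishes for
$s>0$, by the equation for $u$. So does $u(-s)$, and therefore so does
their convolution. Its transform is the left side of Eq.~(B.5), which is
even. The convolution is thus supported at the origin, and its transform is
a polynomial. Now $\hat u=(i/\omega)(1+\widehat{u'})$, where $u'\in L^2$ is
the derivative on $s>0$. The polynomial therefore differs from $M$ by a
function in $L^1+L^2$ for $|\omega|>1$, and must equal $M$.

Next we join $\Lambda_0=M(\omega^2+\omega_0^2)$, with any $\omega_0>0$, to
$\Lambda$ by $\Lambda_\theta=(1-\theta)\Lambda_0+\theta\Lambda$.
Eq.~(B.2) holds uniformly for $0\le\theta\le1$, so the half line solution
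$u^\theta$ is continuous in $\theta$. For $\theta=0$ it is $e^{-\omega_0s}$,
and $\lambda^0=M\omega_0$. The symmetry of the forms gives
$\lambda^\theta-\lambda^{\theta'}
=(\cB_\theta-\cB_{\theta'})(u^\theta,u^{\theta'})$. With Eq.~(B.5), it
follows that
$$
\frac{d\lambda^\theta}{d\theta}
=\int\frac{d\omega}{2\pi}\,(\Lambda-\Lambda_0)\,
\hat u^\theta(\omega)\hat u^\theta(-\omega)
=M\int\frac{d\omega}{2\pi}\,\frac{\partial}{\partial\theta}\log\Lambda_\theta .
$$
We integrate over $\theta$ and use
$\int_0^\infty\log(1+\omega_0^2/\omega^2)\,d\omega=\pi\omega_0$. This gives
$\lambda$ in Eq.~(4.10), and the variance follows from
$\sigma^2=\hbar/2\,\im\lambda$.

\medskip
{\it Estimates for Sec.~V.} Under Eq.~(5.1), the multiplier
$\hat K=M\gamma\,\omega\coth(\beta\omega/4)+i\hat\eta^s$ satisfies
$|d\hat K/d\omega|\lesssim\hat K_1+1$, where $\lesssim$ omits constants that
stay bounded as $\hbar\to0$. The function $su_t$ belongs to $H_0^1(0,t)$.
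For $v\in H_0^1(0,t)$ we subtract $\cB(u_t,sv)=0$ and obtain
\begin{equation}
\cB(su_t,v)=2M\int ds\,u_tv'
-i\iint ds\,ds'\,v(s)\,(s-s')K(s-s')\,u_t(s').\tag{B.6}
\end{equation}
The last kernel acts as the multiplier $d\hat K/d\omega$, up to a phase. At
fixed $\hbar$ this multiplier is bounded. Eq.~(B.2) then bounds
$\|su_t\|_2$ uniformly in $t$. Together with the convergence in $L^2$, this
gives $u_t\to u$ in $L^1$.

For $\hbar\to0$ we use fixed units and put $\delta=\hbar^{1/(m+2)}$, which
eventually satisfies Eq.~(5.4). From
$4/\beta\le\omega\coth(\beta\omega/4)\le4/\beta+|\omega|$ we get
\begin{equation}
\delta^{-m-2}(1+|\omega|)^{-m}\lesssim\hat K_1
\lesssim\delta^{-m-2}|\omega|^{-m}+1,\qquad\hat\nu\le\hat K_1.\tag{B.7}
\end{equation}
The vanishing moments of $\varrho$ make
$\int|\hat\varrho|^2|\omega|^{-m}d\omega$ finite, and likewise for
$\varrho'$. Scaling then gives $r\nu r\lesssim\delta$ and
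$hK_1^{-1}h\lesssim\delta$. For $\omega\le1/\delta$ we have
$\im\Lambda\gtrsim\delta^{-2}$ and $\re\Lambda\lesssim\delta^{-2}$, so that
$\arg\Lambda\gtrsim1$ there. By Eqs.~(5.8) and (4.10),
\begin{equation}
d_0^2\lesssim\hbar\delta,\qquad\sigma^2\lesssim\hbar\delta .\tag{B.8}
\end{equation}

Finally, introduce the norm
$$
\|v\|_*^2=\int_0^\infty|v'|^2ds
+\int(\hat K_1+\delta^{-2})|\hat v|^2\,\frac{d\omega}{2\pi}.
$$
Since $\hat\eta^s$ is bounded independently of $\hbar$, we have
$|\cB(v,w)|\lesssim\|v\|_*\|w\|_*$. Eq.~(B.7) implies
$M\omega^2+\hat K_1\gtrsim\delta^{-2}$. Hence, for small $\hbar$ and
$v(0)=0$, we also have $(\re+\im)\cB(v,v^*)\gtrsim\|v\|_*^2$. The trial
function $v_0=\varrho'(s/\delta)$ has $v_0(0)=1$ and
$\|v_0\|_*^2\lesssim1/\delta$. Coercivity, applied to $u_t-v_0$, gives
$\|u_t\|_*^2\lesssim1/\delta$ for $t>\delta$. The right side of Eq.~(B.6) is
$\lesssim\|u_t\|_*\|v\|_*$, so $\|su_t\|_*^2\lesssim1/\delta$ too. As
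$\|v\|_2\le\delta\|v\|_*$, the Schwarz inequality yields
\begin{equation}
\|u\|_1^2\le\limsup_{t\to\infty}\|(1+s)u_t\|_2^2\lesssim\delta .\tag{B.9}
\end{equation}
By Eqs.~(B.8) and (B.9), the square of the right side of Eq.~(5.11) is
$\lesssim\kappa^2\delta^3$. This proves Eq.~(5.12).

\end{document}
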